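\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{subcaption}
\usepackage{tikz}
\usepackage{hyperref}

\title{Three Bends per Edge Suffice for Planar Confluent Orthogonal Drawings
of Simple Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Three Bends per Edge Suffice}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
    A \emph{planar confluent orthogonal drawing (PCOD)} shows the direction of
    an edge by letting it leave its tail vertically and enter its head
    horizontally. If no edge has more than $2k+1$ bends, then the
    \emph{split complexity} is at most~$k$. Cornelsen and Diatzko proved that
    4-modal irreducible triangulations can be drawn with split complexity at
    most one in linear time. We give a short proof of this theorem. It applies
    to all simple 4-modal plane digraphs and thereby answers a question of
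    these authors. We replace each vertex by a 4-cycle and read the drawing off
    a segment contact representation of the resulting bipartite graph. The same
    construction yields the optimal bound of two for multigraphs.

    \keywords{plane digraphs, L-drawings, confluent orthogonal drawings,
    split complexity, segment contact representations}
\end{abstract}

\section{Introduction}

A \emph{plane digraph} is a directed graph together with a planar embedding,
which includes the choice of the outer face. All drawings in this paper have to
respect this embedding. In a \emph{planar confluent orthogonal drawing
(PCOD)}~\cite{cd}, the vertices are points, no two of which share an x- or a
y-coordinate. An edge is an orthogonal polyline whose first segment, at the
tail, is vertical and whose last segment, at the head, is horizontal. Apart from
common end vertices, two edges may meet only where their first segments or their
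last segments overlap. No two bends coincide. Every edge has an odd number
$2k+1$ of bends, and $k$ is called its \emph{split complexity}. The split
complexity of the drawing is the maximum over all edges.

A PCOD can only exist if the digraph is \emph{4-modal}, i.e., if a walk around
any vertex changes at most four times between incoming and outgoing edges.
PCODs of split complexity zero are the \emph{planar
L-drawings}~\cite{ldrawings,planarL}. Angelini et al.~\cite{bimodal} constructed
such drawings for digraphs without 2-cycles that have at most two changes at each
vertex. They noted that one bend per edge is not enough for 4-modal digraphs and
asked how many bends are.

Cornelsen and Diatzko~\cite{cd} showed that split complexity two is always
sufficient, and that it can be necessary in the presence of loops or parallel
edges. They also obtained split complexity at most one, in linear time, for
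4-modal \emph{irreducible triangulations}. In these graphs the outer face is a
quadrangle, all other faces are triangles, and no triangle is separating.
Building on~\cite{bimodal,biedlmondal}, their proof routes the edges through a
rectangular dual, with a separate coordinate system in each rectangle. It
distinguishes cases by the directions of the edges crossing each side, removes
zig-zags, and finally realizes an orthogonal representation by
compaction~\cite{tamassia}. They asked whether split complexity one can be
achieved for all simple 4-modal digraphs, and supported this by experiments.

\paragraph{Our Contribution.}
We prove that every simple 4-modal plane digraph has a PCOD with split
complexity at most one that can be computed in linear time
(Theorem~\ref{THEO:simple}). This contains the theorem on irreducible
triangulations (Corollary~\ref{COR:irred}) and answers the above question. All
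edges are drawn by one rule, which gives their coordinates explicitly. No case
analysis of edge directions, zig-zag elimination, or compaction is needed. The
bound for multigraphs follows from the same argument (Theorem~\ref{THEO:multi}).

Our only tool is the classical fact that planar bipartite graphs are contact
graphs of horizontal and vertical segments~\cite{fmp,hnz}. Two further ideas
have precedents in orthogonal graph drawing. Vertices of high degree were
expanded into cycles drawn as rectangles by Tamassia et al.~\cite{giotto}, and
edges were routed with small offsets along the segments of a contact
representation in~\cite{biedlmondal,durochermondal}. Our observation is that
4-modality is precisely what allows us to expand the vertices into 4-cycles such
that the graph becomes bipartite, with tails in one class and heads in the other.

\section{Preliminaries}

A digraph is \emph{simple} if it has neither loops nor \emph{parallel edges},
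i.e., distinct edges with the same tail and the same head. Thus, 2-cycles are
allowed. We call the vertices of auxiliary graphs \emph{nodes} and the line
segments representing them \emph{bars}. The word \emph{segment} is reserved for
the straight pieces of an edge.

We use the following form of the theorem of de Fraysseix, Ossona de Mendez, and
Pach~\cite{fmp}; see also~\cite{felsner,hnz}. The appendix recalls how it is
obtained from an $st$-ordering.

\begin{lemma}[\cite{fmp}]\label{LEM:bars}
    Let $H$ be a simple undirected plane bipartite graph with classes $A$
    and~$B$. In linear time one can compute a bar $S(p)$ for each node $p$,
    horizontal for $p\in A$ and vertical for $p\in B$, whose end points have
    integer coordinates of linear size, such that the following holds.
    \begin{enumerate}
        \item[(i)] No two bars lie on a common line.
        \item[(ii)] Two bars $S(p)$ and $S(q)$ intersect if and only if $p$ and
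            $q$ are adjacent. Their common point, the \emph{contact} $c(p,q)$,
            is then an end point of at least one of them.
        \item[(iii)] The embedding is preserved: a walk around $S(p)$ meets the
            other bars in the cyclic order of the edges around $p$, and the
            unbounded region corresponds to the outer face.
    \end{enumerate}
\end{lemma}

\section{The Port Graph}\label{SEC:ports}

Let $G$ be a 4-modal plane digraph. The cyclic sequence of edges around a vertex
$v$ can be cut into four consecutive, possibly empty, blocks that alternately
consist of outgoing and of incoming edges. Replace $v$ by a small 4-cycle $C(v)$
that bounds an inner face. Each of its four nodes, the \emph{ports} of $v$, takes
over the edges of one block and is accordingly an \emph{out-port} or an
\emph{in-port}. The resulting undirected plane graph is the \emph{port
graph}~$P$.

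Out-ports and in-ports alternate on $C(v)$, and an edge $(u,v)$ of $G$ now joins
an out-port of $u$ to an in-port of $v$. Hence, $P$ is bipartite. If $G$ is
simple then so is $P$, since the two ports of an edge determine its tail and its
head, and these are distinct.

\paragraph{Placing the Vertices.}
Assume that $G$ is simple and apply Lemma~\ref{LEM:bars} to $P$, with horizontal
bars for the out-ports. The two horizontal and the two vertical bars of $C(v)$
enclose a rectangle $R(v)$, which by~(iii) represents the face bounded by
$C(v)$. So the interiors of these rectangles are pairwise disjoint and meet no
bar. Place $v$ at the lower left corner of $R(v)$ plus $(\frac13,\frac13)$. This
point is in the interior of $R(v)$, and by~(i) no two vertices share an x- or a
y-coordinate. For a port $p$ of $v$, let the \emph{foot} $f(p)$ be the orthogonal
projection of $v$ onto $S(p)$. It lies on a side of $R(v)$, and one of its
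coordinates is not an integer.

\section{Simple Digraphs}\label{SEC:simple}

\begin{figure}[t]
    \centering
    \newcommand{\bars}{%
        \fill[black!8] (3,0) rectangle (6,3);
        \draw[black!25,line width=3pt]
            (0,3)--(9.3,3) (3,3)--(3,-0.5) (3,0)--(6.5,0) (6,0)--(6,3)
            (0,1.5)--(0,5.2) (1.2,3)--(1.2,1) (2.2,3)--(2.2,5.2)
            (5.2,3)--(5.2,5.2) (7.5,3)--(7.5,5.2) (8.5,3)--(8.5,1);
        \fill (4.2,1.3) circle (0.15);
        \node at (4.2,0.7) {$u$};
        \node at (10.1,3) {$S(p)$};}
    \subcaptionbox{routes\label{SUBFIG:routes}}{%
        \begin{tikzpicture}[scale=.48]
            \bars
            \foreach \x/\y in {0/4.8,1.2/1.4,2.2/4.8,5.2/4.8,7.5/4.8,8.5/1.4}
                \draw[thick] (4.2,1.3) |- (\x,3) -- (\x,\y);
            \node at (4,3.6) {$f(p)$};
        \end{tikzpicture}}\hfil
    \subcaptionbox{after shifting\label{SUBFIG:shifted}}{%
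        \begin{tikzpicture}[scale=.48]
            \bars
            \foreach \x/\h/\y in {0/3.24/4.8,1.2/2.67/1.4,2.2/3.5/4.8,%
                                  5.2/4/4.8,7.5/3.3/4.8,8.5/2.77/1.4}
                \draw[thick,rounded corners=2] (4.2,1.3) |- (\x,\h) -- (\x,\y);
        \end{tikzpicture}}
    \caption{The edges at an out-port $p$ of $u$ (schematic). Bars are gray and
    $R(u)$ is shaded. Only the shifts of the segments along $S(p)$ are shown.}
    \label{FIG:port}
\end{figure}

\begin{theorem}\label{THEO:simple}
    For every simple 4-modal plane digraph, a PCOD with split complexity at most
    one exists and can be computed in linear time.
\end{theorem}
\begin{proof}
    Place the vertices as in Sect.~\ref{SEC:ports}. The \emph{route} of an edge
    $(u,v)$ with out-port $p$ and in-port $q$ is the polyline
    \[
        u,\quad f(p),\quad c(p,q),\quad f(q),\quad v .
    \]
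    See Fig.~\ref{SUBFIG:routes}. It starts vertically, ends horizontally, and
    has three bends. Its first and last segment are its \emph{stubs}; they lie
    in $R(u)$ and $R(v)$, respectively. The two \emph{middle segments} run along
    $S(p)$ and $S(q)$. The middle segments along one bar have pairwise distinct
    lengths, because they all start at the foot, at a position in
    $\mathbb Z+\frac13$, and by~(i) they end at distinct integer positions.

    The routes are not yet a PCOD, since middle segments may overlap. We
    separate them by the following rule; see Fig.~\ref{SUBFIG:shifted}.
    \begin{quote}
        \emph{Shift each middle segment of length $\ell$ off its bar by
        $1/(20\ell)$, towards the side on which the other middle segment of its
        route lies.}
    \end{quote}
    Lengths and sides always refer to the unshifted routes, and the adjacent
    segments are extended or shortened accordingly. The whole construction takes
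    linear time. We have to check that it yields a PCOD with the given
    embedding.

    \paragraph{Planarity.}
    All coordinates of the routes are multiples of $\frac13$. In particular,
    $\ell\geq\frac13$, so each coordinate changes by less than $\frac16$. Thus,
    no segment vanishes or is reversed, and disjoint segments remain disjoint.
    The segments along one bar are shifted by distinct amounts, and the lines of
    the stubs do not move. Hence, after the shift, two segments lie on a common
    line only if they are stubs at the same vertex. It also follows that no two
    bends coincide and that no edge passes through a vertex.

    It remains to consider a horizontal segment $h$ and a vertical segment $k$
    that are not consecutive on an edge and that intersect in some point $z$
    before the shift.

    If both are stubs, then neither coordinate of $z$ is an integer, so $z$ is
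    in the interior of both their rectangles. Thus, they are stubs at the same
    vertex and meet only in this vertex.

    If exactly one is a stub, say $k$, then $z$ lies on a bar and must be the
    foot $f(p)$ at which $k$ ends. By~(i), $h$ runs along $S(p)$, so it starts
    on the line of~$k$. After the shift, $h$ and $k$ can therefore only meet in
    the first bend of the edge of $h$, at a point where the first segments of
    the two edges overlap. This is allowed.

    Finally, let $h$ and $k$ be middle segments along $S(p)$ and $S(q)$. Then
    $z=c(p,q)$. By~(ii) and symmetry, we may assume that $z$ is an end point of
    $S(q)$, and thus of $k$. Since $z$ is not a foot, the route of $k$ continues
    from $z$ with a middle segment $h'\neq h$ along $S(p)$. Both $h$ and $h'$
    start at $f(p)$, and $h$ contains the other end $z$ of $h'$. So $h$ is
    longer than $h'$. Consequently, $h'$ is shifted towards the side of $k$, and
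    by a larger distance than $h$ is shifted in either direction. Since $k$ ends
    at $h'$, it no longer reaches~$h$.

    \paragraph{Embedding.}
    By symmetry, consider the port $p$ whose bar contains the top side of
    $R(u)$. By~(iii), the clockwise order of its block is the order in which we
    meet the contacts when walking clockwise around $S(p)$, starting below the
    foot. To the left of the foot, we first meet the contacts from below with
    increasing~$\ell$, then possibly one at the end of $S(p)$, which has the
    largest $\ell$, and then those from above with decreasing~$\ell$. Along this
    sequence the heights of the shifted segments increase. Symmetrically, they
    decrease to the right of the foot. So the edges of the block branch off to
    the left from bottom to top and then to the right from top to bottom, which
    is their clockwise order around $u$ in the drawing. The four blocks follow
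    each other as the sides of $R(u)$ do. Moreover, the edges follow the bars of
    their ports and take shortcuts only through the inner faces $R(v)$. Thus,
    the unbounded region still corresponds to the outer face.
    \qed
\end{proof}

As a special case we obtain the theorem of Cornelsen and Diatzko.

\begin{corollary}[\cite{cd}]\label{COR:irred}
    For every 4-modal irreducible triangulation, a PCOD with split complexity at
    most one exists and can be computed in linear time.
\end{corollary}

\section{Multi-Graphs}

We used that $G$ is simple only to ensure that $P$ is. For multigraphs this can
be arranged at the cost of two more bends on the offending edges. The bound of
two in the next theorem was first proved in~\cite{cd} by a different,
incremental construction.

\begin{theorem}\label{THEO:multi}
    For every 4-modal plane multigraph, a PCOD with split complexity at most two
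    exists and can be computed in linear time. Only loops and parallel edges
    have split complexity two in this drawing.
\end{theorem}
\begin{proof}
    In the port graph, replace each edge $pq$ that stems from a loop or a
    parallel edge $(u,v)$ by a path $p,a,b,q$ with two new nodes. The result is
    simple and bipartite, so we can place the vertices as before. Route such an
    edge along
    \[
        u,\quad f(p),\quad c(p,a),\quad c(a,b),\quad c(b,q),\quad f(q),\quad v .
    \]
    This route has five bends and four middle segments. Those along $S(a)$ and
    $S(b)$ are the only segments on their bars and are not shifted. Those along
    $S(p)$ and $S(q)$ are shifted as before, each towards the side of the
    adjacent middle segment. The proof of Theorem~\ref{THEO:simple} now applies
    with one additional remark: in the last case of the planarity argument, the
    bar containing $h$ and $h'$ carries two segments and therefore belongs to a
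    port.
    \qed
\end{proof}

\section{Conclusion and Future Work}

We derived PCODs directly from a contact representation of the port graph.
Together with the known lower bounds~\cite{bimodal,cd}, this determines the
worst-case split complexity of 4-modal plane digraphs: it is one for simple
digraphs and two for multigraphs. Our drawings have at least three bends on
every edge, even if a planar L-drawing exists. It is natural to ask how many
edges can always be drawn with a single bend if all others may have three.

\appendix

\section*{Appendix: The Contact Representation}

Properties~(i) and~(iii) of Lemma~\ref{LEM:bars} are often left implicit. We
recall a standard construction in which they are visible. Nothing here is new.

By adding paths through new nodes, we may assume that $H$ is connected and has
at least three nodes. Into each face, with boundary walk $w_1,\dots,w_{2j}$,
insert a cycle $z_1,\dots,z_{2j}$, the edges $w_iz_i$, and a node adjacent to
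$z_2,z_4,\dots,z_{2j}$. This yields a simple quadrangulation $Q$ of linear size
with $H$ as an induced subgraph. Choose its outer face within that of $H$. It
suffices to represent $Q$ and to delete the bars of the new nodes. We keep the
names $A$ and $B$ for the two classes.

Let $s,t\in A$ and $l,r\in B$ be the outer nodes of $Q$. Joining the two nodes
of $A$ in each face of $Q$ gives a plane multigraph $D$ on $A$. Its faces
correspond to the nodes of $B$ and are bounded by cycles, so $D$ is biconnected.
Hence, it has an \emph{$st$-ordering} $y$, i.e., a numbering that starts with
$s$, ends with $t$, and gives every other node a lower and a higher neighbor.
Delete the edge $st$ in the outer face of $Q$ and direct the remaining edges by
increasing $y$. Direct each dual edge from left to right, with $l$ and $r$
standing for the two sides of the outer face. This dual is acyclic. Let $x$
number $B$ in a topological order. Both numberings are injective and can be
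found in linear time~\cite{dett,rt}.

Assign the tile $[x(b),x(b')]\times[y(a),y(a')]$ to each edge $(a,a')$ with left
face $b$ and right face $b'$. By the tessellation theorem~\cite{tt} (see
also~\cite[Chap.~4]{dett}), these tiles partition a rectangle as follows. For
$a\in A$, the tiles of the outgoing and of the incoming edges line, in their
left-to-right order, the upper and the lower side of a horizontal bar $S(a)$ at
height $y(a)$. For $b\in B$, the tiles of the two directed paths bounding $b$
line, in order, the two sides of a vertical bar $S(b)$ at $x(b)$. For the four
outer nodes, only the inner side is lined.

Thus, the tiles correspond to the inner faces of $Q$ and are arranged around the
bars as the faces are around the nodes. This gives~(iii), and (i) holds since
$x$ and $y$ are injective. Bars meet exactly in the corners of the tiles, and
these correspond to the edges of $Q$. If $b$ is the face to the left or to the
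right of $a$, then $c(a,b)$ is an end point of $S(a)$. Otherwise, $a$ is the
source or the sink of the face $b$, and $c(a,b)$ is an end point of $S(b)$. This
gives~(ii).

\end{document}
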